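\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\dd}{\tilde\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
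\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The stable genus of a finite group and its composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group generated by $d$ elements. Suppose that every subgroup of
every non-abelian composition factor of $G$ is generated by $r$ elements. We prove that
in genus $g \ge 4d + C(r)$ the mapping class group orbits of epimorphisms from a surface
group onto $G$ are classified by $H_2(G,\ZZ)$. The bound depends neither on the order of
$G$ nor on the number of its composition factors and the way in which they are assembled.
As applications, we determine the orbit closures of dense representations in a large class
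of profinite groups, and we prove strong approximation for $\SL_n$-representations of
surface groups for all moduli, in a genus depending only on $n$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
\noindent
A classical problem in the topology of surfaces is to classify regular coverings with a given
finite deck group $G$. In algebraic geometry it appears as the problem of finding the
components of the moduli space of curves with a level $G$ structure. Let $\pi_g$ be the
fundamental group of a closed oriented surface of genus $g$, and let $\Aut^+(\pi_g)$ be its
pointed mapping class group. The \textbf{Schur invariant} of an epimorphism $\pi_g \to G$ is
the image of the fundamental class in $H_2(G,\ZZ)$. It defines a map
\begin{equation} \label{eqn:schur}
	\Epi(\pi_g, G)/\Aut^+(\pi_g) \longrightarrow H_2(G,\ZZ).
\end{equation}
The orbits on the left have been determined for abelian and metacyclic groups
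(cf.~\cite{Edmonds}) and for dihedral groups (cf.~\cite{CLP}). Related work concerns their
stabilizers (cf.~\cite{Putman}), the analogous problem for free groups
(see \cite{Dunwoody} for solvable groups, \cite{AvniGarion} for groups of Lie type and
\cite{Lubotzky} for a survey), and $\SL_2$-representations of the punctured torus
(cf.~\cite{BGS}, \cite{Chen}, \cite{Jang}).

Building on a theorem of Livingston~\cite{Livingston}, Dunfield and Thurston proved that
\eqref{eqn:schur} is bijective for all sufficiently large $g$, see~\cite[Theorem~6.23]{DT}.
We call the least genus from which this holds the \textbf{stable genus} of $G$. Their proof
gives no bound for it, as noted in \cite{Samperton} and~\cite{LeFils}. Samperton
\cite{Samperton} asked for bounds in natural families of groups, such as solvable or simple
groups. In general, the problem is the following.
\begin{question} \label{q:main}
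	Which invariants of $G$ control its stable genus?
\end{question}
Two of them are unavoidable. The first is the number of generators, since a quotient of
$\pi_g$ is generated by $2g$ elements. The second is some measure of the non-abelian
composition factors. Indeed, a construction of Funar and Lochak~\cite{FunarLochak} implies
that the stable genus is unbounded on finite simple groups, although these are all
$2$-generated (see Remark~\ref{rmk:necessary}).\\

We show that these two invariants suffice. Recall that the \textbf{rank} of a finite group is
the least $r$ such that all its subgroups are generated by $r$ elements. For example, the rank
of $\GL_n(\FF_p)$ is bounded in terms of $n$, independently of the prime~$p$.
\begin{Setup} \label{setup}
	Let $d, r \ge 1$. Let $G$ be a finite group generated by $d$ elements, all of whose
	non-abelian composition factors have rank at most $r$.
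\end{Setup}
Nothing is assumed about the abelian composition factors, or about the rank of $G$ itself.
\begin{theorem} \label{thm:main}
	For every $r$ there is a constant $C(r)$ such that for all $G$ as in Setup~\ref{setup}
	the map~\eqref{eqn:schur} is bijective whenever
	\[
		g \ge 4d + C(r).
	\]
\end{theorem}
Thus for fixed $r$ the stable genus lies between two linear functions of the minimal number
of generators. We deduce Theorem~\ref{thm:main}, by a cancellation argument, from a statement
about surfaces with boundary.
\begin{theorem} \label{thm:handle}
	For every $r$ there is a constant $c(r)$ with the following property. Let $G$ be as in
	Setup~\ref{setup} and let $\Sigma$ be a compact oriented surface of genus $g \ge d + c(r)$
	with one boundary component. Then every epimorphism $\pi_1(\Sigma) \to G$ is trivial on
	some embedded one-holed torus.
\end{theorem}
To prove Theorem~\ref{thm:handle} we lift such tori from $G/N$ to $G$, where $N$ is a minimal
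normal subgroup. This is the scheme used by Dunwoody~\cite{Dunwoody} for generating tuples,
and by Segal~\cite{Segal} and Nikolov--Segal~\cite{NS} for products of commutators. A chief
series of $G$ can be arbitrarily long, so we cannot afford to lose any genus in a lifting step.
For abelian $N$ we achieve this by a character sum estimate. The main difficulty is the case
where $N$ is a product of arbitrarily many copies of a simple group~$S$. There we construct
mapping classes which change a homomorphism in only one copy of~$S$. The input about $S$ itself
comes from growth in groups of Lie type. The proof depends on the classification of finite
simple groups.\\

Since the bound is uniform, it passes to profinite groups. For such a group $\mc G$ put
$H_2(\mc G) := \varprojlim H_2(\mc G/\mc U, \ZZ)$, the limit being over open normal
subgroups~$\mc U$.
\begin{corollary} \label{cor:profinite}
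	Let $\mc G$ be a profinite group whose finite continuous quotients satisfy
	Setup~\ref{setup}, and let $g \ge 4d + C(r)$. Then the closures of the
	$\Aut^+(\pi_g)$-orbits of homomorphisms $\pi_g \to \mc G$ with dense image correspond
	bijectively to $H_2(\mc G)$. Each of them carries a unique invariant probability measure.
\end{corollary}
This applies to every finitely generated closed subgroup of $\GL_n(\widehat{\ZZ})$, with $r$
depending only on~$n$. It leads to a higher genus analogue, valid for all moduli, of the strong
approximation property studied in \cite{BGS} and~\cite{Chen}.
\begin{corollary} \label{cor:strong}
	For every $n \ge 5$ there is $g(n)$ such that for all $g \ge g(n)$ and all $m \ge 2$, the
	epimorphisms $\pi_g \to \SL_n(\ZZ/m)$ form one orbit if $4 \nmid m$ and two orbits if
	$4 \mid m$. Each of them lifts to an epimorphism $\pi_g \to \SL_n(\ZZ)$.
\end{corollary}
\noindent The theorem also covers groups that are far from linear.
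\begin{example}
	Let $G_m := A_5 \wr \dots \wr A_5$ be the $m$-fold iterated wreath product, of order
	$60^{(5^m - 1)/4}$. It is $2$-generated by~\cite{Bhattacharjee}, and $A_5$ has rank $2$.
	The spectral sequence of the split extension $G_m = A_5^{5^{m-1}} \rtimes G_{m-1}$ gives
	$H_2(G_m,\ZZ) \cong (\ZZ/2)^m$. Hence in any fixed genus $g \ge 8 + C(2)$ we have
	\[
		|\Epi(\pi_g, G_m)/\Aut^+(\pi_g)| = 2^m \qquad \text{for all } m.
	\]
\end{example}

\subsection*{Outline of the paper}
Section~\ref{sec:preliminaries} describes the moves that we use, proves the cancellation
lemma and collects facts about simple groups. Section~\ref{sec:simple} treats simple groups of
bounded rank. The two lifting results (Propositions~\ref{prop:abelian}
and~\ref{prop:nonabelian}) occupy Sections~\ref{sec:abelian} and~\ref{sec:nonabelian}. We
combine them in Section~\ref{sec:proofs}, and derive the corollaries in
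Section~\ref{sec:applications}.

\section{Preliminaries} \label{sec:preliminaries}
We write $[a,b] := aba^{-1}b^{-1}$ and ${}^xa := xax^{-1}$. A \textbf{handle} in a group $G$
is a pair $(a,b) \in G^2$, and $\one := (1,1)$ is the \textbf{trivial handle}. A \textbf{tuple
of genus $g$} is a sequence $t = (a_1,b_1,\dots,a_g,b_g)$ of $g$ handles, that is, a
homomorphism from the free group $F_{2g}$ to $G$. Its \textbf{boundary} is
$\partial t := [a_1,b_1]\cdots[a_g,b_g]$. We write $\gen t$ for the subgroup generated by the
entries, ${}^xt$ for the conjugate tuple and $(t,t')$ for the concatenation. A \textbf{block}
of $t$ is a sequence of consecutive handles.

Let $\Gamma_g$ be the group of automorphisms of $F_{2g}$ fixing the boundary word. It is the
mapping class group of a genus $g$ surface with one boundary component. It surjects onto
$\Sp_{2g}(\ZZ)$ and, for $g \ge 2$, onto $\Aut^+(\pi_g)$. It is generated by Dehn twists each
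of which involves at most two consecutive handles (see~\cite{FM} for these facts). We write
$t \sim t'$ if $t$ and $t'$ lie in the same $\Gamma_g$-orbit. Equivalent tuples have the same
boundary and generate the same subgroup. The action of $\Gamma_g$ commutes with homomorphisms
of groups, so a move found in a quotient of $G$ can be performed in~$G$. A tuple is
\textbf{reducible} if it is equivalent to one containing $\one$. Two tuples are \textbf{stably
equivalent} if they become equivalent after trivial handles are appended to them.

For tuples $U$, $V$ and $j \in \ZZ$ we have:
\begin{gather}
	(a,b) \sim (ab^j, b), \qquad (a,b) \sim (a, ba^j), \label{eqn:twist}\\
	(U,V) \sim ({}^{\partial U}V, U) \sim (V, {}^{(\partial V)^{-1}}U), \label{eqn:slide}\\
	(U,a,b) \sim (\partial U \cdot a, b, {}^bU), \qquad
	(a,b,U) \sim ({}^aU, a, (\partial U)^{-1} b), \label{eqn:through}\\
	(a,b,x,y) \sim (ax, y, ua^{-1}u^{-1}, yu^{-1}), \quad \text{where } u := yaxy^{-1}x^{-1}b.
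	\label{eqn:sum}
\end{gather}
In each case one checks in the free group that the boundary is unchanged and that the new
entries generate. By~\eqref{eqn:twist}, $(a,1) \sim (1,a)$. By~\eqref{eqn:slide}, any block
can be slid unchanged to any position, at the cost of conjugating the handles that it passes.
If the block has trivial boundary, there is no cost.

Next we introduce the \textbf{elementary pushes}. Let $z \in G$ and let
$R = (a_1,b_1,\dots,a_g,b_g)$. Fix $i$, and put $P := [a_1,b_1]\cdots[a_{i-1},b_{i-1}]$ and
$Q := P[a_i,b_i]$. Define $\gamma \in G$ and a tuple $R'$, differing from $R$ in one entry, by
one of the two rules
\begin{equation} \label{eqn:push}
\begin{aligned}
	a_i' &:= P^{-1}zP \cdot a_i, & \gamma &:= P a_i' b_i (a_i')^{-1} P^{-1},\\
	b_i' &:= Q^{-1}z^{-1}Q \cdot b_i, & \gamma &:= P a_i Q^{-1}.
\end{aligned}
\end{equation}
In both cases ${}^{\gamma}z \cdot \partial R' = z \cdot \partial R$, and the same check as
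before gives
\begin{align}
	(U,R) &\sim ({}^{\gamma}U, R') && \text{for } z = \partial U, \label{eqn:push_tuple}\\
	(x,y,R) &\sim (x, \gamma y, R') && \text{for } z = yx^{-1}y^{-1}. \label{eqn:push_handle}
\end{align}
For $z = 1$, the $2g$ words $\gamma$ are the conjugates of $b_i$ and $a_i$ by $Pa_ib_i$. By
induction on $i$ they generate $F_{2g}$, so they form a basis. In particular, taking $x = 1$
in~\eqref{eqn:push_handle}, we get
\begin{equation} \label{eqn:nielsen}
	(1,y,R) \sim (1, \gamma y, R) \qquad \text{for every } \gamma \in \gen R.
\end{equation}

The next lemma is an elementary stability argument, in the spirit of the study of the ring of
components in~\cite{EVW}.
\begin{lemma} \label{lem:cancel}
	Let $G$ be generated by $d$ elements. Suppose that $h \ge 2$ and that every generating
	tuple of genus at least $h$ is reducible. Then any two stably equivalent generating tuples
	of the same genus $g \ge 3h + d$ are equivalent.
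\end{lemma}
\begin{proof}
	Let $x_1,\dots,x_d$ generate $G$ and put $W := (1,x_1,\dots,1,x_d)$.
	By~\eqref{eqn:nielsen}, $(W,t) \sim (\one^d,t)$ for every generating tuple $t$. Let $U$ be
	an arbitrary tuple of genus $h$. Since $(W,U)$ generates $G$, we can split off $d+1$
	trivial handles from it. So we may choose a tuple $U'$ of genus $h-1$ with
	$(W,U) \sim (W,U',\one)$.

	Let $\approx$ be the smallest equivalence relation on tuples which is compatible with
	concatenation, contains $\sim$ in genus at most $2$, and satisfies $U \approx (U',\one)$
	for all $U$ of genus~$h$. Since $W$ has trivial boundary and slides freely,
	\begin{equation} \label{eqn:approx}
		t \sim t' \ \Longrightarrow\ t \approx t' \ \Longrightarrow\ (W,t) \sim (W,t').
	\end{equation}
	For a tuple $v$ of genus at least $3h$, let $v^\flat$ be obtained by replacing one block
	$U$ of genus $h$ by~$U'$. Two disjoint blocks give the same result up to $\approx$, because
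	\[
		(\dots U_1' \dots U_2 \dots) \approx (\dots U_1' \dots U_2' \dots, \one)
		\approx (\dots U_1 \dots U_2' \dots).
	\]
	The first and the last block of genus $h$ are disjoint, and every block of genus at most
	$h$ misses one of them. Hence the $\approx$-class of $v^\flat$ does not depend on the
	chosen block. It is also unchanged when a defining relation is applied to $v$, since we can
	choose the block away from the place where the relation is applied. Finally,
	$(t,\one)^\flat \approx t$. Thus, for $t$, $t'$ of genus at least $3h$, the relation
	$(t,\one) \approx (t',\one)$ implies $t \approx t'$.

	The two given tuples are equivalent to $(W,t)$ and $(W,t')$, where $t$ and $t'$ generate
	$G$ and have genus $g - d \ge 3h$. The tuples $t$, $t'$ are stably equivalent, so
	$t \approx t'$. We conclude by~\eqref{eqn:approx}.
\end{proof}

We will need to know that a block can be conjugated in sufficiently many ways.
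\begin{lemma} \label{lem:conjugates}
	Let $N$ be a normal subgroup of a finite group $G$. Let $U$ be a tuple in $N$ and $R$ a
	tuple in $G$. Let $L$ be the subgroup generated by all ${}^{\gamma}U$, with
	$\gamma \in \gen{U,R}$, such that $(U,R) \sim ({}^{\gamma}U,R')$ for some
	$R' \equiv R \pmod N$. Then $L$ contains the entries of ${}^xU$ for every $x \in \gen R$.
\end{lemma}
\begin{proof}
	Consider all tuples $(R_1,U',R_2) \sim (U,R)$ in which $U'$ is conjugate to $U$ under
	$\gen{U,R}$ and $R' := (R_1,R_2) \equiv R \pmod N$. We show by induction on $\ell$ that
	${}^{w(R')}\gen{U'} \subset L$ for all such tuples and all positive words $w$ of length at
	most $\ell$. This suffices, as $G$ is finite. For $\ell = 0$, slide $U'$ to the front.

	Assume the claim for $\ell$. Let $R''$ be obtained from $R'$ by multiplying entries on
	either side by elements of $\gen{U'}$. Moving the inserted factors to the left, we see that
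	$w(R'') \in L\, w(R')$ if $w$ has length at most $\ell$, and that
	$w(R'') \in L\, w(R') \gen{U'}$ if $w$ has length $\ell + 1$.

	Now let $w$ have length $\ell+1$. By the second inclusion, the truth of the claim is not
	affected by sliding $U'$. Write $w(R') = w'(R')x$, where $x$ is an entry of $R'$. Place
	$U'$ next to the handle containing $x$, on the appropriate side, and
	apply~\eqref{eqn:through}. This replaces $U'$ by ${}^xU'$, and $R'$ by a tuple $R''$ as
	above. By induction ${}^{w'(R'')x}\gen{U'} \subset L$. Since $w'(R'') \in L\,w'(R')$, the
	claim follows.
\end{proof}

For a perfect group $H$ let $\wt H$ be its universal central extension. For a tuple $t$ in
$H$, let $\dd t \in \wt H$ be the boundary of any lift of $t$. It is $\Gamma_g$-invariant. If
$\partial t = 1$, then $\dd t \in H_2(H,\ZZ)$ is the Schur invariant, up to a sign convention.

We now list the consequences of the classification that we need. For every $r$ there are
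constants $\delta > 0$ and $n$ such that each non-abelian finite simple group $S$ of rank at
most $r$ has the following properties.
\begin{enumerate}[(S1)]
	\item $S$ is $2$-generated, $\Out(S)$ is solvable, and both $\Aut(S)$ and $\wt S$ have
	order at most~$|S|^2$.
	\item With finitely many exceptions, $S$ is of Lie type in a unique characteristic $p$, has
	Lie rank at most $n$ and order at most $p^n$, and has a faithful irreducible representation
	of dimension at most $n$ over $\ol{\FF}_p$.
	\item Every non-trivial complex representation of $S$ has dimension at least
	$|S|^{4\delta}$ (cf.~\cite{LS}). Hence proper subgroups have index at least $|S|^{\delta}$.
	Also, $XYZ = S$ for all subsets $X,Y,Z$ of size at least $|S|^{1-\delta}$, by an argument
	of Gowers (see~\cite{NP}).
\end{enumerate}
We also use a theorem of Nikolov and Segal \cite[Part~II, Theorem~1.1]{NS}. There is an
absolute constant $D$ such that for any finite quasisimple group and any automorphisms
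$\alpha_i$, $\beta_i$ of it, every element is of the form
\begin{equation} \label{eqn:NS}
	\prod_{i=1}^D x_i^{-1} y_i^{-1} \alpha_i(x_i) \beta_i(y_i).
\end{equation}
The letter $D$ has this meaning throughout. In particular, $\dd$ maps the tuples of genus $D$
in $S$ onto $\wt S$. Equations of this kind in products of quasisimple groups are treated in
\cite[Part~I]{NS}. We prove the version that we need.
\begin{lemma} \label{lem:twisted}
	Let $M = \prod_{i \in I} M_i$ be a finite direct product of finite quasisimple groups,
	which is normal in a group $H$. For every tuple $R$ of genus $D$ in $H$, the map
	$u \mapsto \partial(uR)$ sends $M^{2D}$ onto $M \cdot \partial R$. Here $uR$ denotes the
	entrywise product.
\end{lemma}
\begin{proof}
	For $|I| = 1$ this follows from~\eqref{eqn:NS} and the identity
	\[
		[xa,yb] = x \cdot {}^ay \cdot {}^{aba^{-1}}x^{-1} \cdot {}^{[a,b]}y^{-1} \cdot [a,b].
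	\]
	In general, $R$ permutes the factors. It thus defines a covering $\Sigma'$ of the one-holed
	surface of genus $D$, with fibre $I$ over a base point on the boundary. It also defines a
	local system of groups on $\Sigma'$ with stalk $M_i$ at $i$. The coordinates of
	$w \mapsto w(uR)w(R)^{-1}$ form a $1$-cocycle on the free groupoid $\pi_1(\Sigma',I)$, and
	every cocycle arises from a unique $u$. Our task is to prescribe the values of the cocycle
	on the $|I|$ boundary arcs.

	We may treat each component of $\Sigma'$ separately. Its groupoid is freely generated by
	all boundary arcs but one, by arcs joining the boundary circles, and by standard generators
	of its handles. In this basis the remaining boundary arc has the form
	$p \cdot \prod_j [a_j,b_j] \cdot q$, where $p$ and $q$ involve no handle generators. The
	component has genus at least $D$. So the value on this arc can be prescribed by the case
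	$|I| = 1$.
\end{proof}

\section{Simple groups of bounded rank} \label{sec:simple}
For a finite group $H$, let $\kappa(H)$ be the least integer such that every tuple in $H$ of
genus greater than $\kappa(H)$ is reducible. Here the tuple need not generate $H$. This section
is devoted to the following bound.
\begin{proposition} \label{prop:simple}
	If $S$ is a non-abelian finite simple group of rank at most $r$, then $\kappa(S)$ is
	bounded in terms of $r$.
\end{proposition}
Splitting off trivial handles first in $H/M$ and then in $M$, we see that
\begin{equation} \label{eqn:extension}
	\kappa(H) \le \kappa(H/M) + \kappa(M) \qquad \text{for } M \trianglelefteq H.
\end{equation}
A cyclic group has $\kappa \le 1$, since $\Sp_{2g}(\ZZ)$ is transitive on primitive vectors.
Hence an abelian group of rank $r$ has $\kappa \le r$.

For a non-empty tuple $U$, let $V(U)$ be the set of first entries of the tuples equivalent
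to~$U$. By \eqref{eqn:slide} and~\eqref{eqn:sum},
\begin{equation} \label{eqn:product}
	V(U) \cdot V(U') \subset V((U,U')).
\end{equation}
By~\eqref{eqn:twist} we have $(a,b) \sim (b^{-1},ba)$. So for every handle $(a,b)$ of $U$, the
set $V(U)$ contains $ab^j$ and $a^jb^{-1}$ for all $j$. In particular $|V(U)|$ is at least the
order of $a$. Let $Z(U) \subset V(U)$ consist of the elements $a$, $ab$, $b^{-1}$ for all
handles $(a,b)$ of $U$. Then $Z(U)Z(U)^{-1}$ contains all $ab$ and $ab^2$, so it generates
$\gen U$.
\begin{lemma} \label{lem:irreducible}
	Let $H$ be a non-trivial finite group, and let $h > \kappa(H')$ for all proper subgroups
	$H'$. Let $t$ be a tuple in $H$ of genus greater than $h$ which is not reducible. Then:
	\begin{enumerate}[(1)]
		\item every block of $t$ of genus $h$ generates $H$,
		\item $1 \notin V(U)$ for every block $U$ of $t$,
		\item $|V(U)| \ge j$ for every block $U$ of genus $jh$.
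	\end{enumerate}
	Consequently, $\kappa(H)$ is bounded in terms of $|H|$.
\end{lemma}
\begin{proof}
	Part (1) follows from the choice of $h$. If (2) fails, then $t \sim (1,y,R)$, where $R$
	generates $H$ by (1). So $t$ is reducible by~\eqref{eqn:nielsen}. For (3), let $U'$ be a
	block of genus $h$ and let $X \subset H$ be non-empty. If $|X \cdot Z(U')| = |X|$, then $X$
	is invariant under right multiplication by $Z(U')Z(U')^{-1}$, so $X = H$. Now (3) follows
	from (2) and~\eqref{eqn:product}. It gives $\kappa(H) \le |H|h$, and the last claim follows
	by induction on $|H|$.
\end{proof}
In the next two lemmas $S$ is a non-exceptional group as in (S2). The product theorem of
Pyber--Szab\'o~\cite{PS} (see also Breuillard--Green--Tao~\cite{BGT}) states that every
generating set $A$ of $S$ satisfies $A^3 = S$ or $|A^3| \ge c_0|A|^{1+\varepsilon_0}$. Here
$c_0, \varepsilon_0 > 0$ depend only on the Lie rank.
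\begin{lemma} \label{lem:growth}
	There are $\varepsilon = \varepsilon(r) > 0$ and $M_0 = M_0(r,h)$ with the following
	property. Let $M_0 \le M \le |S|^{1-\delta}$ and let $X,Y,Z \subset S$. Suppose that
	$|X|,|Y| \ge M$, that $|Z| \le 3h$ and that $ZZ^{-1}$ generates $S$. Then
	$|XZY| \ge M^{1+\varepsilon}$.
\end{lemma}
\begin{proof}
	We may assume that $|X| = |Y| = \lceil M \rceil$. After translating $Z$ and $Y$, we may
	also assume that $Z$ contains $1$ and generates $S$. Suppose that
	$|XZY| < M^{1+\varepsilon}$. Write $x \lesssim y$ for $x \le M^{O(\varepsilon)}y$, with an
	absolute implied constant and $M$ large.

	By \cite[Theorem~4.6]{Tao}, applied to $XY$, there is a symmetric set $A$ with
	$M \lesssim |A|$ and $|A^3|, |XA|, |AY| \lesssim M$. For $z \in Z$ we have
	$|XzY| \lesssim M$. We apply Ruzsa's inequality
	$|B|\,|A_1A_2^{-1}| \le |A_1B^{-1}|\,|BA_2^{-1}|$ along the chain of sets
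	$A,\ X,\ Y^{-1}z^{-1},\ Az^{-1}$, and get $|AzA| \lesssim M$. Hence the generating set
	$A' := A \cup Z \cup Z^{-1}$ satisfies $|(A')^3| \lesssim M \lesssim |A'|$. For small
	$\varepsilon$ and large $M$ this contradicts both alternatives of the product theorem.
\end{proof}
Next we convert a large set $V(U)$ into many handles of large order. The idea of raising orders
step by step by means of Dehn twists comes from~\cite{BGS}.
\begin{lemma} \label{lem:orders}
	Let $t = (U_0,U_1,\dots,U_k)$ be a tuple in $S$. Suppose that each of $U_1,\dots,U_k$ is a
	concatenation of $n^2$ generating tuples, and that $|V(U_0)| > k n^{2k} M^{2n^3}$. Then $t$
	is equivalent to a tuple with $k$ handles whose first entries have order greater than $M$.
\end{lemma}
\begin{proof}
	Use the representation from (S2). By Burnside's theorem, $S$ spans the full matrix algebra.
	Let $U$ be a generating tuple, and let $\mc W$ be a subspace containing an invertible
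	matrix. If the span of $\mc W \cdot Z(U)$ has the same dimension as $\mc W$, then $\mc W$
	is invariant under right multiplication by $S$, so it is the whole algebra. Hence,
	by~\eqref{eqn:product}, for $i \ge 1$ the set $V(U_i)$ contains a basis $C_i$ of the matrix
	algebra.

	Elements of order at most $M$ have at most $M^{2n}$ different traces, and a matrix $x$ is
	determined by the traces of $xc$ for $c \in C_i$. So the set
	\[
		B_i := \{ x \in S : xc \text{ has order at most } M \text{ for all } c \in C_i \}
	\]
	has at most $M^{2n^3}$ elements. Therefore some $x_0 \in V(U_0)$ satisfies
	$x_0C_1 \cdots C_{i-1} \cap B_i = \emptyset$ for all $i$. Choose successively $c_i \in C_i$
	so that $x_i := x_{i-1}c_i$ has order greater than $M$.

	Suppose that a handle with first entry $x_{i-1}$ stands just before $U_i$. Move $U_i$ so
	that it starts with $c_i$, and apply~\eqref{eqn:sum}. This gives a handle with first entry
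	$x_i$, and another whose first entry is conjugate to $x_{i-1}^{-1}$. Slide the former up to
	$U_{i+1}$ and continue. Sliding only conjugates handles, so at the end we have the required
	$k$ handles.
\end{proof}
\begin{proof}[Proof of Proposition~\ref{prop:simple}]
	The exceptions in (S2) are covered by Lemma~\ref{lem:irreducible}. For the other groups we
	use induction on $\lfloor \delta^{-1}\log_p|S| \rfloor$, which is at most $n/\delta$.

	Let $H$ be a proper subgroup of $S$. By a theorem of Larsen and Pink
	\cite[Theorem~0.2]{LP}, there is a normal series $H \ge H_1 \ge H_2 \ge H_3$ with the
	following properties: $[H:H_1]$ is bounded in terms of $n$, the group $H_1/H_2$ is a direct
	product of simple groups of Lie type in characteristic $p$, the group $H_2/H_3$ is abelian,
	and $H_3$ is a $p$-group. In particular $H_3$ is unipotent, of derived length less
	than~$n$. All these groups have rank at most $r$. So $H_1/H_2$ has at most $r$ simple
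	factors, and by (S3) each has order at most $|S|p^{-\delta}$. By induction
	and~\eqref{eqn:extension}, we get $\kappa(H) < h$ for an integer $h$ bounded in terms
	of~$r$.

	Choose $j$ with $\alpha := (1+\varepsilon)^j \ge 2n^3 + 1$, and put
	\[
		k := 3 \cdot 2^j, \qquad M_1 := \lceil M_0 \rceil + kn^{2k} + 1, \qquad
		\ell := kn^{2k}M_1^{2n^3} + 1.
	\]
	Suppose that a tuple $t$ of genus at least $k(h+1) + \ell h + kn^2h$ is not reducible. Then
	Lemma~\ref{lem:irreducible} applies to every tuple equivalent to $t$. Let $M$ be the
	largest integer such that one of these tuples has $k$ handles whose first entries have
	order at least $M$. Lemmas~\ref{lem:irreducible}(3) and~\ref{lem:orders} show that
	$M > M_1$.

	Slide these $k$ handles to the beginning of the tuple, with $h$ other handles between any
	two neighbours. Each of them has $|V| \ge M$. By~\eqref{eqn:product} and $j$ rounds of
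	Lemma~\ref{lem:growth}, the block spanned by $2^j$ neighbouring ones satisfies
	\[
		|V| \ge \min(M^{\alpha}, |S|^{1-\delta}).
	\]
	So the first $k(h+1)$ handles form three consecutive blocks satisfying this bound. If
	$M^{\alpha} \ge |S|^{1-\delta}$, then their concatenation has $V = S$ by (S3), which
	contradicts Lemma~\ref{lem:irreducible}(2). Otherwise it has
	$|V| \ge M^{\alpha} > kn^{2k}M^{2n^3}$, and Lemma~\ref{lem:orders} contradicts the
	maximality of $M$.
\end{proof}
Call generating tuples of $S$ \textbf{independent} if they lie in distinct $\Aut(S)$-orbits.
By Hall's lemma, $s$ generating tuples are independent if and only if together they
generate~$S^s$.
\begin{corollary} \label{cor:transitive}
	Let $S$ be as in Proposition~\ref{prop:simple}, let $g$ be large in terms of $r$, and let
	$s \le 6$. Let $t_1,\dots,t_s$ and $t_1',\dots,t_s'$ be two families of independent
	generating tuples of genus $g$, with $\dd t_i = \dd t_i'$. Then some element of $\Gamma_g$
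	takes $t_i$ to $t_i'$ for all $i$.
\end{corollary}
\begin{proof}
	View the families as generating tuples $t$, $t'$ of $S^s$ with $\dd t = \dd t'$. Choose a
	tuple $t^-$ with $\dd t^- = (\dd t)^{-1}$, and let $W$ be as in the proof of
	Lemma~\ref{lem:cancel}. The generating tuples $(t,t^-)$, $(t^-,t')$ and $W$ have trivial
	boundary and trivial Schur invariant. By the theorem of Dunfield and Thurston they are
	stably equivalent. So $(t,t^-,t')$ is stably equivalent both to $(W,t')$ and to $(t,W)$,
	hence both to $t'$ and to $t$. Since $\kappa(S^s) \le 6\kappa(S)$, Lemma~\ref{lem:cancel}
	applies.
\end{proof}

\section{A lifting result: the abelian case} \label{sec:abelian}
In this section we remove a single handle lying in an abelian chief factor.
\begin{proposition} \label{prop:abelian}
	Let $N$ be an abelian minimal normal subgroup of a finite $d$-generated group $G$. Let
	$x,y \in N$, and let $R$ be a tuple of genus $g \ge d+2$ which generates $G$ modulo~$N$.
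	Then $(x,y,R) \sim (\one,R')$ for some $R' \equiv R \pmod N$.
\end{proposition}
We first describe the action of pushes. Write $N$ additively. It is an irreducible module over
$\ol G := G/N$, and so is its character group $N^\vee$. Let $F := F_{2g}$, let
$w \mapsto \ol w$ be the epimorphism $F \to \ol G$ given by $R$, and let $K$ be its kernel. The
tuples congruent to $R$ are the $uR$ with $u \in N^{2g}$. For any such tuple $R'$ we have
\[
	w(uR') = \nabla_w(u) \cdot w(R'),
\]
where $\nabla_w : N^{2g} \to N$ is additive and does not depend on $R'$. The map
$w \mapsto \nabla_w(u)$ is the crossed homomorphism with values $u$ on the generators.

By~\eqref{eqn:push_handle}, the $2g$ elementary pushes permute the pairs $(y',R')$ with
$y' \in G$ and $R' \equiv R$. Identify each push with its word $\gamma$ at $z = 1$. These words
form a basis, so we obtain an action of $F$. It has the form
\begin{equation} \label{eqn:action}
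	w \cdot (y',R') = \big(\eta(w,z) \cdot w(R') \cdot y',\ \Delta(w,z)R'\big),
	\qquad z := y'x^{-1}(y')^{-1},
\end{equation}
where $\eta(w,z) \in N$ and $\Delta(w,z) \in N^{2g}$ depend only on $w$ and $z$. Moreover,
$\Delta(w,z)$ is defined for all $z \in N$, is additive in $z$, and satisfies
\begin{equation} \label{eqn:cocycle}
	\Delta(w'w,z) = \Delta(w', {}^{\ol w}z) + \Delta(w,z).
\end{equation}
For an elementary push, \eqref{eqn:action} is read off from~\eqref{eqn:push}, because
conjugation on $N$ factors through~$\ol G$. This form is preserved by composition and
inversion, which also gives~\eqref{eqn:cocycle}.

For $z = x^{-1}$ we abbreviate $\Delta(w) := \Delta(w,z)$. Both $w \mapsto \Delta(w)$ and
$w \mapsto \nabla_w$ are homomorphisms on $K$.
\begin{lemma} \label{lem:index}
	Suppose that $x \neq 1$, and let $\chi \in N^\vee$ be non-trivial. Then:
	\begin{enumerate}[(1)]
		\item the group $\{ \chi \circ \nabla_w : w \in K \}$ has order at least $|N|^{2g-d}$,
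		\item at most $|N|^d$ characters of $N^{2g}$ are trivial on $\Delta(K)$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Consider a crossed homomorphism from $F$ to $N$ or to $N^\vee$. The image of $K$ is a
	submodule. If it is proper, then it is zero, and the crossed homomorphism factors through
	$\ol G$. There are at most $|N|^d$ crossed homomorphisms of this kind.

	(1) Suppose that $u$ is killed by all $\chi \circ \nabla_w$ with $w \in K$. Then
	$w \mapsto \nabla_w(u)$ maps $K$ into $\ker\chi$. So there are at most $|N|^d$ such $u$.

	(2) For a character $\xi$ of $N^{2g}$, the map $w \mapsto \xi(\Delta(w,\cdot)) \in N^\vee$
	is a crossed homomorphism by~\eqref{eqn:cocycle}. It determines $\xi$, since the elementary
	pushes give isomorphisms $\Delta(w,\cdot)$ from $N$ onto the $2g$ coordinates of $N^{2g}$.
	If $\xi$ is trivial on $\Delta(K)$, then the image of $K$ consists of characters trivial on
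	$x$, so it is proper.
\end{proof}
\begin{proof}[Proof of Proposition~\ref{prop:abelian}]
	We may assume that $(x,y) \ne \one$. Since $(1,y) \sim (y,1)$, we may then assume that
	$x \neq 1$. Let $w$, $w'$ be independent and uniformly distributed in the finite
	permutation group induced by $K$. Write $w \cdot (y,R) = (y_w, \Delta(w)R)$, so that
	$y_w \in N$. By~\eqref{eqn:action},
	\[
		y_{w'w} - y_w = \eta(w',x^{-1}) + w'(R) + \nabla_{w'}(\Delta(w)).
	\]
	Let $\chi \in N^\vee$ be non-trivial. The average of $\chi(y_{w'w} - y_w)$ over $w$
	vanishes unless $\chi \circ \nabla_{w'}$ is trivial on $\Delta(K)$. By
	Lemma~\ref{lem:index},
	\[
		|\EE\, \chi(y_w)|^2 = \EE\, \chi(y_{w'w} - y_w) \le |N|^{2d-2g} \le |N|^{-4}.
	\]
	By Fourier inversion, $y_w$ is trivial with probability at least
	$|N|^{-1} - |N|^{-2} \ge |N|^{-2}$.

	A tuple congruent to $R$ which does not generate $G$ generates a complement of $N$, and is
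	determined by that complement. There are at most $|N|^d$ complements, whereas
	$|\Delta(K)| \ge |N|^{2g-d}$. So $\Delta(w)R$ fails to generate $G$ with probability at
	most $|N|^{-4}$. Hence $(x,y,R) \sim (x,1,R') \sim (1,x,R')$ for some generating tuple
	$R' \equiv R$, and we conclude by~\eqref{eqn:nielsen}.
\end{proof}

\section{A lifting result: the non-abelian case} \label{sec:nonabelian}
Throughout this section $G$ is as in Setup~\ref{setup}, and $N = \prod_{i \in I} S_i$ is a
non-abelian minimal normal subgroup. The factors $S_i$ are isomorphic to a simple group $S$ of
rank at most $r$. Every supplement of $N$ permutes $I$ transitively. No bound on $|I|$ is
assumed.
\begin{proposition} \label{prop:nonabelian}
	There are integers $k_1, k_2 \ge 2$, depending only on $r$, with the following property.
	Let $(T,R)$ generate $G$, where $T$ is a tuple in $N$ of genus $k_1$ and $R$ has genus at
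	least $d + k_2$. Then $(T,R) \sim (\one^{k_1},R')$ for some $R'$.
\end{proposition}
We begin with mapping classes which move very few tuples in $S$. The passage from multiple
transitivity to alternating groups is due to Dunfield and Thurston~\cite{DT}. Refinements of
the following kind, for a fixed $S$, were used by Kuperberg and Samperton~\cite{KS}.
\begin{lemma} \label{lem:cycle}
	Let $g$ be large in terms of $r$. Let $t_1,t_2,t_3$ be independent generating tuples of $S$
	of genus $g$ with the same value of $\dd$. Then some element of $\Gamma_g$ permutes them
	cyclically and fixes every tuple in $S$ outside their three $\Aut(S)$-orbits.
\end{lemma}
\begin{proof}
	By a \emph{class} we mean an $\Aut(S)$-orbit of generating tuples. For $c \in \wt S$, let
	$\Omega_c$ be the set of classes containing a tuple with $\dd = c$. Using one handle to
	generate and $D$ handles to adjust $\dd$, we get
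	\begin{equation} \label{eqn:count}
		|\Omega_c| \ge |S|^{2g-2D-4}.
	\end{equation}
	By Corollary~\ref{cor:transitive}, the sets $\Omega_c$ are the orbits of $\Gamma_g$ on
	classes, and the action on each is $6$-transitive. So the induced group contains
	$\Alt(\Omega_c)$, cf.~\cite{Cameron}.

	Let $c := \dd t_1$. A normal subgroup of $\Gamma_g$ either acts trivially on $\Omega_c$, or
	induces a group containing $\Alt(\Omega_c)$. In the latter case we call it \emph{large}. A
	finite intersection of large subgroups is large, since it contains their iterated
	commutator. The following kernels are large.
	\begin{itemize}
		\item The kernel of the action on the orbit of a non-generating tuple. Indeed, by (S3)
		such an orbit has at most $|S|^{2g(1-\delta)} < |\Omega_c|$ elements.
		\item The kernel of the action on an orbit $\Omega_{c'} \ne \Omega_c$. Otherwise the
		two induced groups would be isomorphic as quotients of $\Gamma_g$. They are alternating
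		or symmetric of degree greater than $6$, so there would be an equivariant bijection
		$\Omega_{c'} \to \Omega_c$. But $\Gamma_g$ is transitive on
		$\Omega_{c'} \times \Omega_c$ by Corollary~\ref{cor:transitive}.
	\end{itemize}
	Let $\Lambda$ be the intersection of all these kernels.

	Take $Y \subset \Omega_c$ with $|Y| = 3r+5$. Then $\Alt(Y)$ has rank greater than $r$, so
	by (S1) it is not a section of $\Aut(S)$. The preimage of $\Alt(Y)$ in $\Lambda$ preserves
	each class outside $Y$, and commutes with the regular action of $\Aut(S)$ on it. So it acts
	on the union of these classes through a subgroup of a power of $\Aut(S)$. The kernel of
	this action therefore still maps onto $\Alt(Y)$. In other words, every even permutation of
	$Y$ is induced by a mapping class fixing all tuples outside the classes in $Y$.

	Now choose two such sets $Y$, $Y'$ with exactly one common class $P$. Choose corresponding
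	mapping classes $\psi$, $\psi'$, both of which move the class $P$. As a permutation of
	tuples,
	\[
		[\psi,\psi'] = \prod_{t \in P} (t \ \ \psi t)(\psi' t \ \ \psi t).
	\]
	This has the required form for one triple with $\dd = c$. By
	Corollary~\ref{cor:transitive}, a conjugate of it has the required form for
	$t_1,t_2,t_3$.
\end{proof}
Fix an even integer $k$, depending only on $r$, such that $k \ge 4\kappa(S) + 4r$,
$k \ge D + 3$, and Lemma~\ref{lem:cycle} holds in every genus $g \ge k$. Put $k_1 := 2(k+D)$.

For $a \ge k$, let $\mc A$ be the product of the alternating groups of the fibres of
$\dd : S^{2a} \to \wt S$. Each fibre has at least $|S|^{2a-2D} \ge |S|^6$ elements, so $\mc A$
is perfect. Let $\beta$ be a generating tuple of $S$. For distinct $\alpha \in S^{2a}$ the
tuples $(\alpha,\beta)$ are independent, and $\mc A$ is generated by $3$-cycles. Thus
Lemma~\ref{lem:cycle} gives the following statement.
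\begin{enumerate}[$(*)$]
	\item For every $\pi \in \mc A$ there is a mapping class which sends $(\alpha,\beta)$ to
	$(\pi\alpha,\beta)$ for all~$\alpha$, and which fixes $(\alpha,\beta')$ for all $\alpha$
	and all $\beta' \notin \Aut(S)\beta$.
\end{enumerate}

From now on, $R$ denotes a tuple which generates $G$ modulo $N$. For a tuple $B$ in $N$, let
$L(B,R)$ be the subgroup generated by the $\gen R$-conjugates of $B$. It is the normal closure
of $B$ in $\gen{B,R}$. We write $B_i$ for the component of $B$ in $S_i$, and $\pr_J$ for the
projection of $N$ to the factors indexed by $J \subset I$.
\begin{lemma} \label{lem:spread}
	Let $B$ be a tuple in $N$ of genus at least $k$. Put $L := L(B,R)$ and let $|J| \le 2$.
	Then $(B,R) \sim (B',R')$, where $R' \equiv R \pmod N$, $L(B',R') = L$, and each half of
	$B'$ generates a subgroup whose projection is $\pr_J L$.
\end{lemma}
\begin{proof}
	Among the tuples satisfying the first two conditions, choose one for which
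	$H := \pr_J \gen{B'}$ has maximal order. The group $H$ is generated by $2r$ elements, and
	$\kappa(H) \le 2\kappa(S)$. Working in $H$, we can make all but the first $2\kappa(S)$
	handles of $B'$ trivial, and then use~\eqref{eqn:nielsen} to put generators of $H$ into the
	last $2r$ handles. So we may assume that $B' = (U_1,U_2)$, where both halves project
	onto~$H$.

	Suppose that $H \ne \pr_J L$. Then some $\gen{R'}$-conjugate of $U_1$ or $U_2$ does not
	project into~$H$. After using~\eqref{eqn:slide} if necessary, we may assume that it is a
	conjugate of $U_2$. By Lemma~\ref{lem:conjugates}, $(U_2,R') \sim ({}^{\gamma}U_2,R'')$,
	where $R'' \equiv R'$ and ${}^{\gamma}U_2$ does not project into $H$. This move does not
	change the normal closure, so $(U_1,{}^{\gamma}U_2,R'')$ contradicts the maximality of~$H$.
\end{proof}
Suppose that $L = L(B,R)$ projects onto one factor of $N$. Then it projects onto all of them,
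that is, it is \textbf{subdirect}. A subdirect subgroup is a product of diagonal subgroups.
More precisely, $I$ is partitioned into \textbf{strips} $C$ such that $L = \prod_C \pr_C L$,
and $\pr_C L \to S_i$ is an isomorphism for every $i \in C$. We use these isomorphisms to
identify the factors in each strip with a single copy of $S$. The group $\gen R$ permutes the
strips transitively.

The next proof isolates one strip by taking commutators, as in Barrington's
theorem~\cite{Barrington}.
\begin{lemma} \label{lem:local}
	Let $A$, $B$ be tuples in $N$ of genus at least $k$, and suppose that $L = L(B,R)$ is
	subdirect. Let $C$ be a strip, let $a$ be the genus of $A$ and let $\pi \in \mc A$. Then
	$(A,B,R) \sim (A',B,R)$, where $A'_i = \pi A_i$ for $i \in C$ and $A'_i = A_i$ for
	$i \notin C$. In particular, if $L = N$, then $A$ can be replaced by any tuple in $N$ with
	the same genus and the same value of $\dd$.
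\end{lemma}
\begin{proof}
	Consider the elements $\rho \in \prod_i \Sym(S_i^{2a})$ which act on all coordinates in $C$
	by one and the same element of $\mc A$, and which satisfy $(\rho A,B,R) \sim (A,B,R)$ for
	every $A$. They form a group $\mc P$ with a homomorphism to $\mc A$. For $i \notin C$, let
	$\mc P_i$ be the normal subgroup acting trivially on the coordinate~$i$.

	We claim that $\mc P_i$ maps onto $\mc A$. Fix $j \in C$. By Lemma~\ref{lem:spread}, a
	mapping class $\sigma$ takes $(B,R)$ to a tuple $(B',R')$ such that $B'$ lies in $L$ and
	$\pr_{\{i,j\}}\gen{B'} = S_i \times S_j$. Apply $\sigma$. Then apply to $(A,B')$ the
	mapping class given by $(*)$ for $\pi$ and $\beta := B'_j$. Finally apply $\sigma^{-1}$.
	The middle step acts coordinatewise and does not change $B'$. So $(B,R)$ is restored, and
	each coordinate of $A$ undergoes a permutation that does not depend on $A$. On $C$ this
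	permutation is $\pi$, because $B'$ lies in $L$. On the coordinate $i$ it is trivial,
	because no isomorphism takes $B'_j$ to $B'_i$. This proves the claim.

	The same argument with $J = \{j\}$ shows that $\mc P$ maps onto $\mc A$, which settles the
	case $C = I$. In general, $\mc A$ is perfect, so the iterated commutator of the groups
	$\mc P_i$ maps onto~$\mc A$. It is contained in their intersection, which proves the first
	assertion. If $L = N$, then the strips are singletons, and the second assertion follows.
\end{proof}
We will twice use the following observation. Consider a graph on $\nu$ vertices with no loops
and no isolated vertices, and independent random variables attached to the vertices. Suppose
that each edge carries an event determined by its endpoints, whose probability is at most
$\epsilon \le 1$ for every fixed value at either endpoint. Then
\begin{equation} \label{eqn:forest}
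	\mathrm{Prob}(\text{all the events occur}) \le \epsilon^{\nu/2}.
\end{equation}
Indeed, a spanning forest has at least $\nu/2$ edges, and we can reveal the variables starting
from its roots. The bound remains true if the value at one vertex is fixed, since that vertex
can be taken as a root.
\begin{lemma} \label{lem:separate}
	Let $(T,R)$ generate $G$, where $T \ne \one^{k_1}$ is a tuple in $N$ of genus $k_1$. Then
	$(T,R) \sim (A,B,R')$, where $A$ and $B$ are tuples in $N$ of genus $k+D$,
	$R' \equiv R \pmod N$ and $L(B,R') = N$.
\end{lemma}
\begin{proof}
	By minimality of $N$ we have $L(T,R) = N$. Lemma~\ref{lem:spread} with $|J| = 1$ gives an
	equivalent tuple $(A,B,R')$ in which $L := L(B,R')$ is subdirect. Choose such a tuple with
	the largest number $\nu$ of strips, and suppose that $L \ne N$.

	Since $L((A,B),R') = N$, the tuple $A$ does not lie in $L$. So some strip $C_1$ contains
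	indices $i_0$, $i_1$ with $A_{i_0} \ne A_{i_1}$. By~\eqref{eqn:count}, some
	$\pi_1 \in \mc A$ takes these two tuples to independent generating tuples. Apply $\pi_1$ on
	$C_1$. On the other strips $C_2,\dots,C_\nu$ apply elements of $\mc A$ chosen uniformly and
	independently at random. By Lemma~\ref{lem:local} we get an equivalent tuple $(A',B,R')$.
	The group $L' := L(A',R')$ is subdirect, and $i_0$, $i_1$ lie in different strips of $L'$.

	Choose $i_s \in C_s$ for $2 \le s \le \nu$. Let $i, j \in \{i_0,\dots,i_\nu\}$ lie in
	different strips of $L$. If they lie in the same strip of $L'$, then for every
	$x \in \gen{R'}$ some isomorphism takes $A'_{xi}$ to $A'_{xj}$. The pairs $(xi,xj)$ define
	a graph without loops or isolated vertices on the strips of $L$. Each coordinate of $A'$
	outside $C_1$ is uniformly distributed in a fibre of $\dd$. Hence~\eqref{eqn:forest}
	applies with $\epsilon = |\Aut(S)|/|S|^6 < 1/4$, and the probability that $i$ and $j$ lie
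	in the same strip of $L'$ is less than $2^{-\nu}$.

	There are at most $\binom{\nu+1}{2} \le 2^{\nu}$ such pairs. So for some choice of $A'$,
	the indices $i_0,\dots,i_\nu$ lie in $\nu+1$ different strips of $L'$. But
	$(A',B,R') \sim ({}^{\partial A'}B, A', R')$, which contradicts the maximality of $\nu$.
\end{proof}
The action of $G$ on $N$ lifts to $\wt N = \prod_i \wt S_i$. Let
$\widehat G := \wt N \rtimes G$, and let $\mu : \widehat G \to G$ be the homomorphism which is
the natural map on $\wt N$ and the identity on $G$. We regard $R$ as a tuple in~$\widehat G$.
\begin{lemma} \label{lem:absorb}
	Suppose that $R$ has genus $g \ge d + k_2$, where $k_2$ is large in terms of $r$. Then for
	every $c \in \wt N \cdot \partial R$ there is $u \in \wt N^{2g}$ such that
	$\partial(uR) = c$ and $\mu(uR)$ generates $G$.
\end{lemma}
\begin{proof}
	Choose $u$ uniformly at random. By Lemma~\ref{lem:twisted}, applied to the first $D$
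	handles, we have $\partial(uR) = c$ with probability at least
	$|\wt N|^{-2D} \ge |N|^{-4D}$. It suffices to show that $\mu(uR)$ fails to generate $G$
	with smaller probability.

	By Gasch\"utz's lemma~\cite{Gaschutz}, all generating sequences of $G/N$ of length $2g$
	have the same number of generating lifts. So we may instead lift a sequence consisting of
	$d$ generators followed by $s := 2g - d$ identities. Fix the lifts of the first $d$ terms.
	They generate a supplement $E$ of $N$. The other lifts form a random element $v \in N^s$,
	and generation can fail only if the $E$-conjugates of $v$ generate a proper subgroup $L$
	of~$N$.

	The group $S$ has at most $|S|^r$ subgroups. So by (S3), the probability that no component
	$v_i$ generates $S_i$ is at most $|N|^{r - \delta s}$. If some component generates, then
	$L$ is subdirect. If moreover $L \ne N$, then a fixed index $i$ shares its strip with some
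	$j \ne i$. In that case $v_{xi}$ and $v_{xj}$ correspond under an isomorphism for all
	$x \in E$. By~\eqref{eqn:forest}, this has probability at most
	$|I| \cdot (|S|^{2-s})^{|I|/2} \le |N|^{2 - s/2}$. The sum of the two bounds is less than
	$|N|^{-4D}$ when $s$ is large in terms of $r$.
\end{proof}
\begin{proof}[Proof of Proposition~\ref{prop:nonabelian}]
	We may assume that $T \ne \one^{k_1}$. By Lemma~\ref{lem:separate} we may assume that
	$T = (A,B)$ with $L(B,R) = N$. By Lemma~\ref{lem:local} and~\eqref{eqn:NS}, we can replace
	$A$ by a tuple containing $k$ trivial handles. The other handles then generate $G$.
	Using~\eqref{eqn:nielsen}, we turn the trivial handles into
	\[
		B_0 := (1,s_1,1,s_2,\one^{k-2}),
	\]
	where $s_1$, $s_2$ generate one factor of $N$. After renaming, our tuple is $(A,B_0,R)$,
	where $A$ is a tuple in $N$ of genus $k + 2D$. The block $B_0$ slides freely, and
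	$L(B_0,R') = N$ for every $R' \equiv R \pmod N$. Thus Lemma~\ref{lem:local} remains
	available however we change $R$ within its class modulo~$N$.

	Put $c := \dd A \cdot \partial R \in \widehat G$, and let $g$ be the genus of $R$. Call
	$u \in \wt N^{2g}$ \emph{reachable} if there is a tuple $A'$ in $N$ such that
	\[
		(A,B_0,R) \sim (A',B_0,\mu(uR)) \qquad \text{and} \qquad \dd A' \cdot \partial(uR) = c.
	\]
	The identity is reachable. Suppose that $u$ is reachable, and let $z \in \wt N$. By
	Lemma~\ref{lem:local} and~\eqref{eqn:NS} we may assume that $A' = (U_1,U_2)$ with
	$\dd U_2 = z$. Lift $A'$ to $\wt N$, and apply an elementary push~\eqref{eqn:push_tuple} in
	$\widehat G$ to the lift of $U_2$ and the tuple $uR$. The total boundary is preserved, and
	the lift of $U_2$ stays in $\wt N$. By~\eqref{eqn:push}, a suitable $z$ multiplies any
	chosen entry of $uR$ on the left by any chosen element of $\wt N$. Hence every $u$ is
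	reachable.

	Take $u$ as in Lemma~\ref{lem:absorb}. Then $\dd A' = 1$, so Lemma~\ref{lem:local} allows
	us to make $A'$ trivial. Since $\mu(uR)$ generates $G$, we can then make $B_0$ trivial
	by~\eqref{eqn:nielsen}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:handle}} \label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:handle}]
	Put $c(r) := k_1 + k_2$. We show by induction on $|G|$ that every generating tuple of genus
	at least $d + c(r)$ is equivalent to one of the form $(\one^{k_1},R)$. In particular it is
	reducible, which gives the theorem.

	This is clear for the trivial group. Otherwise, let $N$ be a minimal normal subgroup. The
	quotient $G/N$ satisfies Setup~\ref{setup} with the same $d$ and $r$. By induction our
	tuple is equivalent to $(T,R)$, where $T$ is a tuple in $N$ of genus $k_1$. The tuple $R$
	has genus at least $d + k_2 \ge d + 2$ and generates $G$ modulo $N$. If $N$ is non-abelian,
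	we apply Proposition~\ref{prop:nonabelian}. If $N$ is abelian, we apply
	Proposition~\ref{prop:abelian} to the handles of $T$ one at a time, starting with the last,
	and slide each new trivial handle to the front.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Put $C(r) := 3c(r)$ and $h := d + c(r)$, so that $g \ge 3h + d$. Epimorphisms $\pi_g \to G$
	are generating tuples with trivial boundary, and trivial handles do not affect their Schur
	invariants. By the theorem of Dunfield and Thurston, two such tuples with the same
	invariant are stably equivalent. By the preceding proof and Lemma~\ref{lem:cancel}, they
	are equivalent. So~\eqref{eqn:schur} is injective.

	Every element of $H_2(G,\ZZ)$ is the invariant of a generating tuple of some large genus.
	Since $g \ge h$, we can remove trivial handles from it until its genus is $g$.
	So~\eqref{eqn:schur} is surjective.
\end{proof}
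\begin{remark} \label{rmk:necessary}
	The term $C(r)$ cannot be replaced by any function of $d$. Let $g \ge D + 3$. By
	\cite[Theorem~1.4]{FunarLochak}, there is an epimorphism from $\pi_g$ onto a non-abelian
	finite simple group $S$ whose kernel is characteristic. It is not reducible, since a
	characteristic subgroup containing one standard generator contains them all. On the other
	hand, let $s_1$, $s_2$ generate $S$. By~\eqref{eqn:NS}, the same Schur invariant is
	attained by a reducible tuple $(1,s_1,1,s_2,A,\one^{g-D-2})$, where $A$ has genus $D$. So
	the stable genus of the $2$-generated group $S$ exceeds $g$.
\end{remark}

\section{Profinite groups and strong approximation} \label{sec:applications}
It remains to prove the two corollaries.
\begin{proof}[Proof of Corollary~\ref{cor:profinite}]
	Let $\omega = (\omega_{\mc U}) \in H_2(\mc G)$. The homomorphisms $\pi_g \to \mc G$ with
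	dense image and invariant $\omega$ form the inverse limit $X_\omega$ of the finite sets
	$X_{\mc U}$ of epimorphisms $\pi_g \to \mc G/\mc U$ with invariant $\omega_{\mc U}$. By
	Theorem~\ref{thm:main}, each $X_{\mc U}$ is a single non-empty orbit. Hence $X_\omega$ is
	non-empty and compact, and every orbit in it is dense. An invariant probability measure on
	$X_\omega$ must induce the uniform measure on each $X_{\mc U}$. These uniform measures are
	compatible, so there is exactly one such measure.
\end{proof}
The Sylow subgroups of $\GL_n(\FF_p)$ have rank bounded in terms of $n$. The rank of a finite
group exceeds the largest rank of its Sylow subgroups by at most one (cf.~\cite{Guralnick}).
Moreover, a non-abelian composition factor of a subgroup of $\GL_n(\ZZ/m)$ is a section of
$\GL_n(\FF_p)$ for some $p \mid m$. So every $d$-generated subgroup of $\GL_n(\ZZ/m)$ satisfies
Setup~\ref{setup}, with $r$ depending only on $n$.
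\begin{proof}[Proof of Corollary~\ref{cor:strong}]
	The $d := n(n-1)$ elementary matrices $x_1,\dots,x_d$ generate $\SL_n(\ZZ)$ and every
	$\SL_n(\ZZ/m)$. Put $g(n) := 4d + C(r)$, with $r$ as above. By Theorem~\ref{thm:main}, the
	orbits correspond to the elements of $H_2(\SL_n(\ZZ/m),\ZZ)$. For $n \ge 5$ this group is
	$K_2(\ZZ/m)$, see \cite[\S 5]{Milnor} and~\cite{vdK}. It is generated by the symbol
	$\{-1,-1\}$, has order $2$ if $4 \mid m$, and is trivial otherwise (cf.
	\cite[\S 10]{Milnor}, \cite{DennisStein}). The symbol is the Schur invariant of the
	commuting pair
	\[
		a := \diag(-1,-1,1,1,\dots,1), \qquad b := \diag(-1,1,-1,1,\dots,1).
	\]
	Let $W := (1,x_1,\dots,1,x_d)$. The tuples $(W,\one^{g-d})$ and $(W,a,b,\one^{g-d-1})$
	define epimorphisms $\pi_g \to \SL_n(\ZZ)$ whose reductions represent all the orbits.
	Reduction modulo $m$ commutes with $\Aut^+(\pi_g)$, so every epimorphism onto
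	$\SL_n(\ZZ/m)$ lifts.
\end{proof}

\end{document}
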